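\documentclass{article}
\usepackage{amsmath,amssymb,indentfirst,cite}

\title{Single production of a dark photon under the $Z$ peak at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
LHC searches for a kinetically mixed dark photon $Z_D$ leave out the mass window 75--110 GeV, where the signal lies under the $Z$ peak. We show that this window can be searched without knowing the detector response. ATLAS measures each muon twice. In a cross-ratio of Fourier transforms of the two dimuon masses, both response functions cancel, and so do the mass, width and production rate of the $Z$. A dark photon gives the cross-ratio a phase proportional to $\epsilon^2$. We derive this phase and its statistical error in closed form. At seven masses covering 75--85 and 95--110 GeV, the expected 95\% C.L. statistical sensitivity is $\epsilon=(2.7\text{--}4.6)\times10^{-3}$ with 300 fb$^{-1}$ and $(1.5\text{--}2.6)\times10^{-3}$ with 3000 fb$^{-1}$. The latter is 3 to 8 times below the sensitivity of electroweak precision data, which give the best present limits there.
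\end{abstract}

\section{Introduction}

The standard model (SM) describes collider data well, but it has no candidate for dark matter. One simple way to extend it is to add a sector of particles without SM charges. If that sector has a $U(1)_D$ gauge symmetry, its gauge boson can mix kinetically with hypercharge \cite{Holdom}. The resulting dark photon $Z_D$ is produced singly in quark annihilation, at a rate proportional to the square of the mixing parameter $\epsilon$.

Liu, Yue and Guo \cite{LYG} studied $pp\to Z_D\gamma\to ll\gamma$ and reported a significance of 3.4 for $\epsilon=0.03$ and $M_{Z_D}=400$ GeV with 300 fb$^{-1}$. Their cuts rely on the dark photon being much heavier than the $Z$. Inclusive dilepton searches, which they found to be more sensitive, have since reached $\epsilon$ of a few times $10^{-3}$ on both sides of the $Z$. These searches omit the range 75--110 GeV \cite{CMSlow}. A signal in that range is about $10^{-4}$ of the $Z$ peak, whose observed shape depends on the detector response.

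In this work we extend the discovery potential of single $Z_D$ production into the omitted range. The Fourier transform of a single resonance is an exponential, and an exponential of $t_1+t_2$ factorizes. We turn this fact into an observable from which the response drops out. Removing unknown errors by means of two measurements is an idea of Kotlarski \cite{Kot,LV}, and Fourier transforms of line shapes have been used to measure masses and widths \cite{F2F}. To our knowledge, the null test below and its application to the dark photon are new. Our results are analytic, and no simulation is used.

Section 2 gives the amplitude and the existing constraints. Section 3 contains the observable, its signal and background, and the numerical results. We conclude in section 4.

\section{The dark photon model near the $Z$ mass}

We use the model of Refs.~\cite{LYG,Curtin}, with a heavy dark Higgs and no hidden decays:
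\begin{equation}
\mathcal L\supset-\frac14\hat B_{\mu\nu}\hat B^{\mu\nu}-\frac14\hat Z_{D\mu\nu}\hat Z_D^{\mu\nu}
+\frac{\chi}{2}\hat Z_{D\mu\nu}\hat B^{\mu\nu}+\frac12M_0^2\hat Z_{D\mu}\hat Z_D^\mu ,\qquad \chi=\frac{\epsilon}{c_w}.
\end{equation}
Here $s_w^2=1-c_w^2=0.2315$. We write $M$ for the dark photon mass, $r=M^2/M_Z^2$, $\lambda=\Gamma_Z/M_Z$ and $s_Z=M_Z^2(1-i\lambda)$. For a fermion of chirality $i$, let $g_i(z)=T_3-Qz$. With the angular factor removed, and in units of $e^2/(s_wc_w)^2$, the SM helicity amplitudes for $q\bar q\to\mu^+\mu^-$ are
\begin{equation}
\mathcal A^{\rm SM}_{ij}=\frac{s_w^2c_w^2Q_qQ_\mu}{s}+\frac{g_i(s_w^2)\,g_j(s_w^2)}{s-s_Z}.
\end{equation}

The mixing puts one off-diagonal entry, of size $\chi s$, into the inverse propagator. Block inversion gives
\begin{equation}
\mathcal A_{ij}=\mathcal A^{\rm SM}_{ij}+\frac{\chi^2s^2\,b_ib_j}{s-M_0^2-\chi^2s^2\left[c_w^2/s+s_w^2/(s-s_Z)\right]},
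\end{equation}
where $b_i$ is the SM propagator from the fermion current to $\hat B$,
\begin{equation}
b_i=\frac{s_wc_w^2Q}{s}-\frac{s_wg_i(s_w^2)}{s-s_Z}=-\frac{s_w}{s-s_Z}\,g_i\!\left(1-\frac{c_w^2s_Z}{s}\right).
\end{equation}
Besides the photon pole, $\mathcal A$ has two simple poles. One is the $Z$, whose position and residue are slightly shifted. The other gives the familiar dark photon exchange \cite{Babu,Curtin},
\begin{equation}
\frac{\theta^2g_i(z_D)g_j(z_D)}{s-M^2+iM\Gamma_D},\qquad
\theta=\frac{\chi s_w\,r}{r-1+i\lambda},\qquad z_D=1-\frac{c_w^2}{r},
\label{pole}
\end{equation}
to leading order in $|\theta|^2$. We have dropped an imaginary part of about 0.02 in $z_D$. Summing the partial widths over three lepton families and five quarks gives
\begin{equation}
\Gamma_D=|\theta|^2\,\Gamma_Z\frac{M}{M_Z}\frac{W(z_D)}{W(s_w^2)},\qquad W(z)=\frac{21}{4}-10z+\frac{40}{3}z^2 .
\label{width}
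\end{equation}
For all parameters used below, $|\theta|^2$ is of order $10^{-3}$ or less.

The Drell--Yan sensitivity to $Z_D$ was estimated in Refs.~\cite{Hoenig,Curtin}. Limits now exist below 75 GeV \cite{LHCb,CMSlow,ATLASlow}, from 110 to 200 GeV \cite{CMSlow}, and at higher masses \cite{high}. The lack of an LHC limit in between was stressed in Ref.~\cite{HPP}. Within a few GeV of the pole, the LEP line shape probes the dark photon directly \cite{degen}; see also Ref.~\cite{Kim}. In the rest of the window the best limits come from electroweak precision observables \cite{Hook,Curtin,HPP}. The oblique parameters of Ref.~\cite{HPP} imply
\begin{align}
\frac{\delta M_W}{M_W}&=\frac{s_w^2\,\epsilon^2}{2(c_w^2-s_w^2)(r-1)},\qquad
\delta s^2_{\rm eff}=-\frac{s_w^2c_w^2\,\epsilon^2}{(c_w^2-s_w^2)(r-1)},\nonumber\\
\frac{\delta\Gamma_Z}{\Gamma_Z}&=-\frac{s_w^2\,r\,\epsilon^2}{c_w^2(r-1)^2}+\frac{W'(s_w^2)}{W(s_w^2)}\,\delta s^2_{\rm eff}.
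\end{align}
We assign errors of 10 MeV, $1.3\times10^{-4}$ and 2.3 MeV to $M_W$, $s^2_{\rm eff}$ and $\Gamma_Z$, and add the three pulls in quadrature. The value of $\epsilon$ that gives 1.645 standard deviations is our reference sensitivity $\epsilon_{\rm EW}$, listed in Table 3. It neglects parametric errors, so the comparison favours the electroweak data.

\section{Single production under the $Z$ peak at the LHC}

We consider $pp\to Z_D+X\to\mu^+\mu^-+X$. The pole structure used below is the same whether $X$ contains a photon, as in Ref.~\cite{LYG}, or jets, or nothing hard. The reach improves with the number of events, so we sum over $X$. Events are divided into small cells in the directions of the two muons, without regard to their charges. Initial--final photon interference is odd under exchange of the charges and therefore cancels.

Our mass variable is $U=M_Z\ln(m_{\mu\mu}/M_Z)$. We define $\gamma=\Gamma_Z/2=1.25$ GeV and $\delta=M_Z\ln(M/M_Z)$. Before final-state radiation, the distribution in a cell is
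\begin{equation}
f_B(U)\propto\Lambda(s)\,s^2\sum|\mathcal A_{ij}|^2,\qquad s=M_Z^2e^{2U/M_Z},
\end{equation}
where $s\Lambda(s)$ is the parton luminosity times the acceptance. The sum runs over flavours and helicities.

For $0<{\rm Im}\,U<\pi M_Z-\gamma$, the only singularities of the squared amplitude are the two poles of $\mathcal A^*$. They lie at $U\simeq i\gamma$ and $U\simeq\delta+i\Gamma_D/2$. We assume that $\Lambda$ is analytic, and $f_B$ integrable, up to ${\rm Im}\,U=a\gg\gamma$. Shifting the contour, and neglecting $\Gamma_D$ in the exponent, gives for $t>0$
\begin{equation}
F_B(t)\equiv\int f_B(U)e^{itU}dU=c\left[e^{-\gamma t}+A\,e^{i\delta t}\right]+O(e^{-at}).
\label{FB}
\end{equation}
The photon continuum, the parton distributions and any smooth background enter the SM term only through the constant $c$ and the exponentially small remainder. A real shift of the $Z$ pole would add a phase linear in $t$, which will drop out.

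The constant $A$ is the ratio of the two residues. The residue in $U$ at a pole $s_p$ of $\mathcal A^*$ is proportional to $\Lambda(s_p)\,s_p\sum({\rm Res}\,\mathcal A^*)\,\mathcal A(s_p)$. Write $g=g(s_w^2)$ and $\hat g=g(z_D)$. At the $Z$ and at the $Z_D$, the sum is respectively
\begin{equation}
\frac{\sum(g_ig_j)^2}{2iM_Z\Gamma_Z}\qquad\text{and}\qquad
\frac{|\theta|^4\sum(\hat g_i\hat g_j)^2}{2iM\Gamma_D}+\theta^{*2}\sum\hat g_i\hat g_j\,\mathcal A^{\rm SM}_{ij}(M^2).
\end{equation}
In the first expression we have dropped a photon term of relative size 0.2\%. Inserting Eqs.~(\ref{pole}) and (\ref{width}) gives
\begin{equation}
A=\frac{\Lambda(M^2)}{\Lambda(M_Z^2)}\,|\theta|^2\left[Y+2i\lambda\,\frac{rI_Z+s_w^2c_w^2(r-1+i\lambda)I_\gamma}{r-1-i\lambda}\right].
\label{A}
\end{equation}
The term $Y$ is the dark photon peak, and the rest is its interference with the $Z$ and the photon. We take equal up-type and down-type luminosities. With $v_f=1-4|Q_f|s_w^2$, $\hat v_f=1-4|Q_f|z_D$ and $D=(1+v_\mu^2)(2+v_u^2+v_d^2)$, the helicity sums are
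\begin{align}
Y&=\frac{(1+\hat v_\mu^2)(2+\hat v_u^2+\hat v_d^2)}{D}\,\frac{W(s_w^2)}{W(z_D)},\nonumber\\
I_Z&=\frac{(1+v_\mu\hat v_\mu)(2+v_u\hat v_u+v_d\hat v_d)}{D},\qquad
I_\gamma=\frac{16\,\hat v_\mu(2\hat v_u+\hat v_d)}{3D}.
\end{align}

Final-state radiation multiplies $m_{\mu\mu}^2$ by a factor $\zeta\le1$, so it acts as a convolution in $U$. The true dimuon mass then has the transform $F=\rho F_B$. In the exponentiated collinear approximation \cite{KF},
\begin{align}
\ln\rho(t)&=\beta\int_0^1d\zeta\,\frac{1+\zeta^2}{2(1-\zeta)}\left(\zeta^{iM_Zt/2}-1\right)\nonumber\\
&=\beta\left[\frac34-\gamma_E-\ln\frac{iM_Zt}{2}\right]+\frac{ik\beta}{M_Zt}+\dots,
\label{rho}
\end{align}
where $\beta=(2\alpha/\pi)[\ln(M_Z^2/m_\mu^2)-1]=0.058$ and $k=3$. The next imaginary term is of order $\beta/(M_Zt)^3$. Wide-angle radiation and the event selection can change $k$, so we also give results with $k$ left free.

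We now turn to the detector. The ATLAS inner detector and muon spectrometer measure each muon independently \cite{ATLASmu}. Every event thus has two reconstructed values of $U$, which we write as
\begin{equation}
u_1=U+e_1+\xi_1,\qquad u_2=U+e_2+\xi_2 .
\label{hyp}
\end{equation}
Our hypothesis is that, within a cell, $U$, $e_1$, $e_2$ and the pair $(\xi_1,\xi_2)$ are mutually independent. The distributions of $e_1$ and $e_2$ are unknown and may have any bias, skewness or tails. The pair $(\xi_1,\xi_2)$ allows for correlated errors. Its distribution is also unknown, but is symmetric under a common change of sign. The joint characteristic function is then
\begin{equation}
\varphi(t_1,t_2)\equiv\left\langle e^{it_1u_1+it_2u_2}\right\rangle=F(t_1+t_2)\,\psi_1(t_1)\,\psi_2(t_2)\,\psi_0(t_1,t_2),
\end{equation}
where $\psi_1$, $\psi_2$ and $\psi_0$ are the characteristic functions of $e_1$, $e_2$ and $(\xi_1,\xi_2)$. The symmetry makes $\psi_0$ real. We work at frequencies low enough that $\psi_0>0$ and $\varphi\neq0$.

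For $t>h>0$, put $t_\pm=(t\pm h)/2$. Our observable is the phase
\begin{equation}
\Phi(t)=\arg\frac{\varphi(t_+,t_+)\,\varphi(t_-,t_-)}{\varphi(t_+,t_-)\,\varphi(t_-,t_+)} .
\label{Phi}
\end{equation}
Each factor is an average over the recorded events. The numerator and the denominator both contain $\psi_1(t_+)\psi_1(t_-)\psi_2(t_+)\psi_2(t_-)$, and $\psi_0$ has no phase. Hence, for every response of the form (\ref{hyp}),
\begin{equation}
\Phi(t)=\arg\frac{F(t+h)\,F(t-h)}{F(t)^2}
\label{exact}
\end{equation}
holds exactly.

The right side of Eq.~(\ref{exact}) is the second difference of ${\rm Im}\ln F$. It annihilates constants and terms linear in $t$, and it does not see the real term $-\beta\ln t$. So the mass, width and rate of the $Z$ disappear, together with the leading radiative correction. To first order in $A$, Eqs.~(\ref{FB}) and (\ref{rho}) give $\Phi=\Phi_0+\Delta$, with
\begin{align}
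\Phi_0(t)&=\frac{2k\beta h^2}{M_Z\,t\,(t^2-h^2)}+\dots,\label{bkg}\\
\Delta(t)&={\rm Im}\left[2A\,(\cosh\omega h-1)\,e^{\omega t}\right],\qquad\omega=\gamma+i\delta .\label{sig}
\end{align}
These are the SM background and the dark photon signal. We use the two phases $\Phi(2h)$ and $\Phi(3h)$. The term in Eq.~(\ref{bkg}) equals $k\beta/(3M_Zh)$ for the first and one quarter of this for the second. The combination
\begin{equation}
\Psi=\Phi(3h)-\tfrac14\Phi(2h)
\end{equation}
is therefore free of $k$ as well.

The signal has a simple form near the pole. There Eq.~(\ref{A}) reduces to $A=-\mu^2/\omega^2$, with $\mu^2=\epsilon^2s_w^2M_Z^2/(4c_w^2)=626\,\epsilon^2$ GeV$^2$. For $|\omega|h\ll1$,
\begin{equation}
\Delta(t)\simeq-\mu^2h^2e^{\gamma t}\sin(\delta\,t).
\end{equation}
The amplitude of this oscillation measures $\epsilon^2$, and its frequency measures the mass difference.

Next we compute the statistical error. Let $\tau=(t_1,t_2)$, and let $x_\tau$ be the relative fluctuation of the sample average for $\varphi(\tau)$ over $N$ events. Independence of the events gives
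\begin{equation}
N\langle x_\tau x_{\tau'}^*\rangle=\frac{\varphi(\tau-\tau')}{\varphi(\tau)\varphi(-\tau')}-1,\qquad
N\langle x_\tau x_{\tau'}\rangle=\frac{\varphi(\tau+\tau')}{\varphi(\tau)\varphi(\tau')}-1 .
\end{equation}
At large $N$ the phase of the sample average fluctuates by ${\rm Im}\,x_\tau$, and $\langle{\rm Im}\,x\,{\rm Im}\,x'\rangle=\frac12{\rm Re}\langle xx'^*-xx'\rangle$. In an experiment, these relations give the error from the data alone.

For a forecast we take two Gaussian errors of variance $2\sigma^2$ each, so that their mean has resolution $\sigma$. Then $\varphi=F(t)\exp[-\sigma^2(t^2+\bar t^{\,2})/2]$, where $t=t_1+t_2$ and $\bar t=t_1-t_2$. The four points in Eq.~(\ref{Phi}) are $(t,\bar t\,)=(t\pm h,0)$ and $(t,\pm h)$. Summing over them gives ${\rm Cov}[\Phi(mh),\Phi(nh)]=C_{mn}/N$, where
\begin{align}
C_{mn}&=\sum_{j,l=-1}^{1}w_jw_l\,H_{m+j,\,n+l}+4\left(\cosh\sigma^2h^2-1\right)H_{mn},\label{C}\\
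H_{mn}&=\frac12{\rm Re}\left[\frac{F(t-t')\,e^{\sigma^2tt'}}{F(t)F(-t')}-\frac{F(t+t')\,e^{-\sigma^2tt'}}{F(t)F(t')}\right]_{t=mh,\ t'=nh},
\end{align}
and $(w_{-1},w_0,w_1)=(1,-2,1)$. The first term of Eq.~(\ref{C}) is the covariance that one would get by measuring Eq.~(\ref{exact}) from $(u_1+u_2)/2$ with a perfectly known response. The second term is the whole cost of not knowing the response. It increases the variances by less than 2\% for our parameters.

The phases are computed in each cell and averaged with the numbers of events as weights. We treat all cells as alike, so $N$ becomes the total number of events. With $\Delta=(\Delta(2h),\Delta(3h))^T$, the significances of the best linear combination and of $\Psi$ are
\begin{align}
\mathcal S&=\sqrt{N\,\Delta^TC^{-1}\Delta}\equiv q\,\epsilon^2\sqrt N,\label{S}\\
\mathcal S'&=\frac{\sqrt N\,|\Delta(3h)-\Delta(2h)/4|}{\sqrt{C_{33}-C_{23}/2+C_{22}/16}}\equiv q'\epsilon^2\sqrt N .\label{Sp}
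\end{align}

Our numerical inputs are as follows. The fiducial $Z\to\mu\mu$ cross section at 13 TeV is 0.78 nb \cite{ATLASZ}. We assume that 55\% of it survives reconstruction and the cuts on directions, which gives $N=1.3\times10^8$ per 300 fb$^{-1}$. The dimuon mass resolution of ATLAS is 1.5--3 GeV depending on the region \cite{res}, and we take $\sigma=2$ GeV. We approximate the luminosity factor in Eq.~(\ref{A}) by $(M_Z/M)^{2.5}$. In $H_{mn}$ we use $F(0)=1$, $F(-t)=F(t)^*$ and
\begin{equation}
F(t)=0.96\,(M_Zt/2)^{-\beta}\,e^{-\gamma t-0.12\,i}\qquad(t\ge h).
\end{equation}
This follows Eqs.~(\ref{FB}) and (\ref{rho}) for a sample with 5\% non-resonant events. The phase is rounded up from $\pi\beta/2$, which increases the variances. We consider $h=0.15$ and $0.20$ GeV$^{-1}$. The errors are given in Table 1 and the signals in Table 2.

\begin{table}[ht]
\centering
\caption{The symmetric matrices $H$ and $C$ for $\sigma=2$ GeV; $h$ is in GeV$^{-1}$.}
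\begin{tabular}{c|ccccccc}
\hline
$h$&$H_{11}$&$H_{12}$&$H_{13}$&$H_{14}$&$H_{22}$&$H_{23}$&$H_{24}$\\
\hline
0.15&0.572&0.577&0.694&0.828&1.827&1.990&2.439\\
0.20&0.875&0.972&1.246&1.563&3.607&4.403&6.062\\
\hline
$h$&$H_{33}$&$H_{34}$&$H_{44}$&&$C_{22}$&$C_{23}$&$C_{33}$\\
\hline
0.15&5.070&5.854&14.92&&4.10&$-2.82$&10.6\\
0.20&14.92&20.67&78.66&&11.4&$-6.23$&54.6\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{The signal from Eqs.~(\ref{A}) and (\ref{sig}). $M$ and $\delta$ are in GeV; $|A|$ and $\Delta$ are in units of $\epsilon^2$.}
\begin{tabular}{c|ccc|cc|cc}
\hline
&&&&\multicolumn{2}{c|}{$h=0.15$}&\multicolumn{2}{c}{$h=0.20$}\\
$M$&$\delta$&$|A|$&$\arg A$&$\Delta(2h)$&$\Delta(3h)$&$\Delta(2h)$&$\Delta(3h)$\\
\hline
75&$-17.82$&7.66&$-0.01$&$-35.1$&50.9&38.8&$-61.2$\\
80&$-11.94$&9.61&$-0.08$&$-12.5$&$-34.6$&$-55.7$&54.3\\
85&$-6.41$&19.9&$-0.28$&24.7&10.0&28.6&$-38.3$\\
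95&3.73&39.8&0.63&$-17.8$&$-23.7$&$-39.0$&$-38.8$\\
100&8.41&9.19&0.25&$-11.2$&13.7&8.6&41.6\\
105&12.86&4.57&0.14&12.0&10.3&24.8&$-36.1$\\
110&17.10&2.98&0.09&14.5&$-19.3$&$-12.3$&20.6\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{Expected 95\% C.L. statistical sensitivity to $\epsilon$ in units of $10^{-3}$, from $\mathcal S=1.645$ or $\mathcal S'=1.645$. Each entry uses the better of the two values of $h$.}
\begin{tabular}{c|ccc|cc|c}
\hline
&\multicolumn{3}{c|}{$k$ known}&\multicolumn{2}{c|}{$k$ free}&\\
$M$ (GeV)&$q$&300 fb$^{-1}$&3000 fb$^{-1}$&$q'$&3000 fb$^{-1}$&$\epsilon_{\rm EW}$\\
\hline
75&19.6&2.7&1.5&17.0&1.6&12.8\\
80&16.8&2.9&1.6&9.0&2.3&10.5\\
85&15.3&3.1&1.7&5.9&2.8&7.3\\
95&15.0&3.1&1.7&5.5&2.9&5.4\\
100&6.9&4.6&2.6&5.2&3.0&9.8\\
105&8.7&4.1&2.3&5.5&2.9&12.9\\
110&7.8&4.3&2.4&6.5&2.6&15.4\\
\hline
\end{tabular}
\end{table}

Table 3 is our main numerical result. The sensitivity to $\epsilon$ is better than $\epsilon_{\rm EW}$ by factors of 1.7--4.7 with 300 fb$^{-1}$ and 3--8 with 3000 fb$^{-1}$. With $k$ free, the latter gain is still about 2--8. As a benchmark, take $M=80$ GeV and $\epsilon=5\times10^{-3}$. This mixing is half of $\epsilon_{\rm EW}$ and six times smaller than the benchmark of Ref.~\cite{LYG}. It gives $\mathcal S=4.8$ with 300 fb$^{-1}$.

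For fixed $h$ the signal vanishes at isolated masses, so $h$ should be chosen for each mass tested. For $\delta\to0$ the signal vanishes at every $h$, and we claim no improvement over LEP between 85 and 95 GeV.

The reach depends weakly on our inputs. It scales as $N^{-1/4}$. Changing the luminosity exponent by 0.5 changes it by at most 5\%. For $h=0.15$, raising $\sigma$ to 2.5 GeV multiplies $C_{22}$ and $C_{33}$ by 1.4 and 2.0, which costs about 10--20\% in $\epsilon$.

Finally, we estimate the main effects that could fake a phase. They should be compared with the statistical error on $\Phi(2h)$ for $h=0.20$, which is $3.0\times10^{-4}$ with 300 fb$^{-1}$ and $0.9\times10^{-4}$ with 3000 fb$^{-1}$.

(1) The radiative phase $\Phi_0(2h)$ is $3.2\times10^{-3}$ for $h=0.20$ and $4.2\times10^{-3}$ for $h=0.15$. The columns ``$k$ known'' therefore need $k$ to about 4\% with 300 fb$^{-1}$ and 1\% with 3000 fb$^{-1}$. The column ``$k$ free'' does not. Calorimeter isolation should be avoided, because it distorts the photon spectrum.

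(2) Skewed correlations between the two errors violate Eq.~(\ref{hyp}). They can arise from kinematic variation inside a cell or from tight track matching. Mixed third cumulants add $-\frac i2(\kappa_{21}t_1^2t_2+\kappa_{12}t_1t_2^2)$ to $\ln\varphi$, and hence $-\frac12h^2t(\kappa_{21}+\kappa_{12})$ to $\Phi$. The sum $\kappa_{21}+\kappa_{12}$ must be controlled to 0.04 GeV$^3$ with 300 fb$^{-1}$ and to 0.01 GeV$^3$ with 3000 fb$^{-1}$.

(3) The response may depend on the mass, $\psi_n=\psi_n(t_n;U)$ for $n=1,2$. If this dependence is analytic, the contour argument evaluates it at the pole. The SM term becomes $c\,e^{-\gamma(t_1+t_2)}\psi_1(t_1;i\gamma)\psi_2(t_2;i\gamma)$, which still cancels in Eq.~(\ref{Phi}). Radiation leaves a small residue. It samples the response below the pole, and replaces $(it)^{-\beta}$ in $\rho$ by $(it+\partial_U\ln\psi_1\psi_2)^{-\beta}$ to first order. For Gaussian errors with $\nu=d\ln\sigma/d\ln m_{\mu\mu}$, this shifts $\Phi$ by $2\beta\sigma^2\nu h^2/(M_Zt)$, which is $5\times10^{-4}\,\nu$ here. Knowing $\nu$ to about 0.1 is sufficient.

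(4) Trigger thresholds limit the analyticity assumed in Eq.~(\ref{FB}). An error-function edge of width $w$, at a point where the spectrum has height $f_0$, adds a term of size $f_0e^{-w^2t^2/2}/t$ to $F$. For $f_0=10^{-3}$ GeV$^{-1}$ and $w=15$ GeV, this is $6\times10^{-5}$ at $t=0.20$ and $5\times10^{-4}$ at $t=0.15$ GeV$^{-1}$. Such edges should be kept at low mass by selecting on muon directions, and their residual effect must be included in $\Phi_0$.

We have not shown that ATLAS meets these tolerances. That requires a study by the collaboration.

\section{Conclusions}

Single production gives the strongest limits on a visibly decaying dark photon on both sides of the $Z$, but it has not been used between 75 and 110 GeV. We have constructed an observable for this window from the two muon measurements of ATLAS. Under the independence hypothesis (\ref{hyp}), it is exactly independent of the detector response, at a cost of less than 2\% in variance. Its SM value is a small QED phase, whose leading term can also be eliminated.

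At the masses studied in 75--85 and 95--110 GeV, the statistical reach with 3000 fb$^{-1}$ is $\epsilon=(1.5\text{--}2.6)\times10^{-3}$. In $\epsilon^2$, this is about 10 to 70 times beyond present electroweak precision data. These numbers are projections, not exclusions, and they do not change the limits outside the window. They show that the $Z$ bosons recorded at the LHC could be used to search the remaining gap at the level already reached on either side of it.

\end{document}
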